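\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{proofof}[1]{\smallskip\noindent\textbf{Proof of #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\Mp}{\mathcal M_+}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\codim}{codim}
\numberwithin{equation}{section}

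\title{Speciation in Structured Population Models:\\ Generic Convergence and Long-Time Accuracy of Particle Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that competition in a continuous trait space typically leaves finitely many species. We consider selection equations in any dimension, with a smooth competition term that may be nonlinear, nonsymmetric and time dependent. For an open and dense set of growth rates, every solution with full support approaches the set of sums of a bounded number of Dirac masses. For Lotka--Volterra competition, a generic growth rate has finitely many evolutionarily stable distributions, all finitely supported and nondegenerate. If the kernel is symmetric and analytic, every solution with full support converges to one of them. The kernel need not be positive definite. For generic initial densities the limit is stable, and the splitting-particle scheme of Carrillo, Gwiazda and Ulikowska then converges uniformly on the whole time axis. Finally, we show that genericity cannot be dropped. For a symmetric trigonometric polynomial kernel, a solution can cycle forever among three Dirac masses, although the equation is a gradient flow and each of its particle approximations converges.
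\end{abstract}

\section{Introduction}

Heritable traits such as body size or resource preference range over a continuum, yet natural populations are grouped into distinct species. One aim of structured population dynamics is to decide whether competition alone explains this. When offspring inherit the parental trait, and the trait does not change during life, the distribution of the population solves
\begin{equation}\label{eq}
\partial_t\mu=\big(a-c(t,\mu)\big)\mu .
\end{equation}
Here $\mu_t$ is a nonnegative measure on a $d$-dimensional trait space $X$, the function $a(x)$ is the intrinsic growth rate, and $c(t,\mu)(x)$ is the mortality caused by competition. The best known case is the Lotka--Volterra model
\begin{equation}\label{LV}
\partial_t\mu=(a-K\mu)\mu,\qquad K\mu(x)=\int_X K(x,y)\dd\mu(y).
\end{equation}
Speciation means that a solution with a positive initial density comes to resemble a finite sum of Dirac masses.

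Desvillettes, Jabin, Mischler and Raoul \cite{DJMR} studied the long-time behaviour of such equations and described the number of surviving traits as typically finite. Carrillo, Gwiazda and Ulikowska \cite{CGU} introduced a splitting-particle scheme for a wide class of models containing \eqref{eq} and proved its convergence in the flat metric. They used it in \cite[Section 4.2]{CGU} to exhibit speciation, by computing up to $t=10^4$. Their error constant grows exponentially with the final time, and the later estimates in \cite{GJMU,Lindow} also concern bounded time intervals. Three questions arise. Is the number of surviving traits really finite for typical data? Does the solution converge? Does a particle computation find the right long-time behaviour?

The first question goes back at least to Roughgarden's example of a continuum of coexisting types \cite{Rough}. Gyllenberg and Mesz\'ena \cite{GM} proved that the coexistence of a given infinite set of traits is destroyed by arbitrarily small perturbations. For analytic models on the line they also excluded supports with an accumulation point; see the review \cite{Barabas}. These are statements about equilibria. In several dimensions they do not prevent a curve of coexisting traits from moving when the model is perturbed, and they say nothing about solutions that never settle. Finite support and nondegeneracy appear as hypotheses in local stability theory \cite{Raoul} and in the analysis of particle methods for games \cite{WC}.

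The second question has been answered for competition through total population sizes \cite{Perthame,PT,LP}, and by Jabin and Raoul \cite{JR} for positive definite kernels. The long-time analysis of discretisations in \cite{LCS,CJL} uses positive definiteness as well. This excludes the box-like kernels that are associated with species clustering in ecology \cite{PLH}. For finitely many traits, symmetry of the kernel is enough for convergence, by a theorem of Losert and Akin \cite{LA}. To our knowledge it was not known whether this remains true for a continuum of traits and regular data.

In this work we answer the three questions. Below, ``generic'' always means ``in an open and dense set''.
\begin{itemize}
\item For any smooth competition term and generic $a$, there is an integer $L$ such that every solution of \eqref{eq} with full support approaches the sums of at most $L$ Dirac masses (Theorem \ref{T1}). This holds in every dimension, whether or not the solution converges. For \eqref{LV}, the evolutionarily stable distributions are generically finite in number, finitely supported and nondegenerate (Theorem \ref{T2}).
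\item For any symmetric analytic kernel and generic $a$, every solution of \eqref{LV} with full support converges (Theorem \ref{T3}). Without genericity this is false, even for trigonometric polynomials (Theorem \ref{T5}).
\item For the same kernels, generic $a$ and generic initial densities, the scheme of \cite{CGU} converges uniformly in time (Theorem \ref{T4}). In the counterexample, no particle approximation is uniformly accurate, however many particles it uses.
\end{itemize}
The main tool is Proposition \ref{crit}. It says that for generic $a$, \emph{all} the functions $a-\kappa$, with $\kappa$ in a given bounded subset of $C^\infty$, have boundedly many critical points. This family is infinite dimensional, so the usual transversality theorems do not apply to it. We use a rapidly oscillating perturbation of $a$ that dominates the high derivatives of every $\kappa$, and we eliminate the low derivatives algebraically.

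The paper has the following structure. Section \ref{S2} presents the model, the scheme and the critical point estimate. Section \ref{S3} contains the concentration and convergence theorems. Section \ref{S4} gives the counterexample and three further examples that mark the scope of the results.

\section{Selection Model and Particle Method}\label{S2}

\subsection{General Description}

The trait space $X$ is either the torus $\mathbb T^d=(\R/2\pi\mathbb Z)^d$, with $\partial X=\emptyset$, or a compact box in $\R^d$ with nonempty interior. We write $\Mp$ for the finite nonnegative measures on $X$, and put $|\mu|=\mu(X)$ and $\pr\phi\mu=\int\phi\dd\mu$. The flat metric
\[
\rho_F(\mu,\nu)=\sup\{\pr{\phi}{\mu-\nu}:\ \|\phi\|_\infty\le1,\ \mathrm{Lip}(\phi)\le 1\}
\]
metrises weak convergence on $\Mp$, and the sets $\{|\mu|\le R\}$ are compact. The space $C^\infty(X)$ has its usual topology. A subset is bounded if it is bounded in every $C^k$, and it is then relatively compact. Growth rates belong to the open set
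\[
\cU=\{a\in C^\infty(X):\ \max a>0,\quad a<0\text{ on }\partial X\}.
\]
We make two assumptions on the competition term.
\begin{itemize}
\item[(A1)] The map $c:[0,\infty)\times\Mp\to C^\infty(X)$ is continuous, $c\geq0$, and $\{c(t,\mu):t\ge0,\ |\mu|\le R\}$ is bounded in $C^\infty(X)$ for every $R$.
\item[(A2)] $\pr{c(t,\mu)}{\mu}/|\mu|\to\infty$ as $|\mu|\to\infty$, uniformly in $t$.
\end{itemize}
A solution of \eqref{eq} is a continuous curve in $\Mp$ such that
\begin{equation}\label{w}
\mu_t=e^{tw_t}\mu_0,\qquad w_t=a-\frac1t\int_0^tc(s,\mu_s)\dd s .
\end{equation}
Choose $R_k$ such that $\pr{c(t,\mu)}\mu\ge(k+1)|\mu|$ whenever $|\mu|\ge R_k$. If $\max a<k$, then $|\mu_t|'\le-|\mu_t|$ when $|\mu_t|\ge R_k$. Hence every solution is bounded, and $|\mu_t|\le R_k$ for large $t$. The following observation is classical; compare \cite{Perthame}.

\begin{lemma}\label{sup}
If $\supp\mu_0=X$, then $\limsup_{t\to\infty}\max w_t\le0$. If in addition there are $\sigma,p>0$ such that
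\begin{equation}\label{lower}
\mu_0(B(x,r))\ge\sigma r^p\qquad(x\in X,\ 0<r\le1),
\end{equation}
then $\max w_t\le C\log t/t$ for $t\ge2$.
\end{lemma}

\begin{proofof}{Lemma \ref{sup}}
The functions $w_t$ are uniformly Lipschitz. Integration over a ball centred at a maximum point gives
\[
C\ge|\mu_t|\ge e^{t(\max w_t-Cr)}\inf_x\mu_0(B(x,r)).
\]
The infimum is positive, by compactness. Let $t\to\infty$ and then $r\to0$. Under \eqref{lower}, take $r=1/t$.
\end{proofof}

For \eqref{LV} we always assume that
\begin{equation}\label{K}
K\in C^\infty(X\times X),\qquad K\ge0,\qquad K(x,x)>0 .
\end{equation}
Partitioning $X$ into small cells gives $\pr{K\mu}\mu\ge c_0|\mu|^2$ for some $c_0>0$, so (A1) and (A2) hold. On sets of bounded mass, the map $\mu\mapsto(a-K\mu)\mu$ is bounded and Lipschitz in the flat norm. Solutions are therefore unique and depend continuously on $\mu_0$. If $K$ is symmetric, \eqref{LV} is the Fisher--Rao gradient flow of
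\begin{equation}\label{F}
F(\mu)=\pr a\mu-\tfrac12\pr{K\mu}\mu,\qquad\text{and}\qquad \frac{\mathrm d}{\mathrm dt}F(\mu_t)=\pr{(a-K\mu_t)^2}{\mu_t}.
\end{equation}
Some results will use the following hypothesis.
\begin{itemize}
\item[(S)] $K$ is symmetric, and it is either real analytic or positive semidefinite.
\end{itemize}

For \eqref{LV}, the scheme of \cite{CGU} starts from a finite sum $\mu^0$ of Dirac masses and reads
\begin{equation}\label{scheme}
\mu^{k+1}=\big(1+\Delta t\,(a-K\mu^k)\big)\mu^k .
\end{equation}
No particles are created, so no reconstruction step is needed.

\begin{lemma}\label{disc}
Let $R\ge\max\{|\mu^0|,|\mu_0|,2\|a\|_\infty/c_0\}$ and $\Delta t\,(\|a\|_\infty+R\|K\|_\infty)\le1$. Then $\mu^k\geq0$, $|\mu^k|\le R$, and
\begin{equation}\label{finite}
\rho_F(\mu^k,\mu_{k\Delta t})\le C_T\big(\Delta t+\rho_F(\mu^0,\mu_0)\big)\qquad\text{for }k\Delta t\le T.
\end{equation}
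If $K$ is symmetric, then $F(\mu^k)$ is nondecreasing and $\mu^k$ converges as $k\to\infty$.
\end{lemma}

\begin{proofof}{Lemma \ref{disc}}
Put $\phi=a-K\mu^k$. By induction, $1+\Delta t\,\phi\ge0$ and
\[
|\mu^{k+1}|\le|\mu^k|\big(1+\Delta t(\|a\|_\infty-c_0|\mu^k|)\big)\le R.
\]
Inequality \eqref{finite} is the usual estimate for Euler's method with a Lipschitz vector field; see also \cite[Theorem 3.2]{CGU}. For symmetric $K$, the Cauchy--Schwarz inequality gives
\[
F(\mu^{k+1})-F(\mu^k)=\Delta t\pr{\phi^2}{\mu^k}-\tfrac12\Delta t^2\pr{K(\phi\mu^k)}{\phi\mu^k}\ge\tfrac12\Delta t\pr{\phi^2}{\mu^k}.
\]
Write $\mu^k=\sum_i(s_i^k)^2\delta_{y_i}$ with $s_i^k\geq0$. Then $F(\mu^k)=\Phi(s^k)$ for a polynomial $\Phi$, and
\[
|\nabla\Phi(s^k)|=2\pr{\phi^2}{\mu^k}^{1/2},\qquad |s^{k+1}-s^k|\le\Delta t\pr{\phi^2}{\mu^k}^{1/2}.
\]
Thus $\Phi(s^{k+1})-\Phi(s^k)\ge\frac14|\nabla\Phi(s^k)|\,|s^{k+1}-s^k|$, and $\Phi(s^{k+1})=\Phi(s^k)$ only if $s^{k+1}=s^k$. For analytic $\Phi$, every bounded sequence with these two properties converges \cite[Theorem 3.2]{AMA}.
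\end{proofof}

\subsection{Evolutionarily Stable Distributions}

Following \cite{JR}, we call $\nu\in\Mp$ an \emph{evolutionarily stable distribution} (ESD) of \eqref{LV} if
\[
g:=K\nu-a\ge0\ \text{ on }X,\qquad \pr g\nu=0 .
\]
For $a\in\cU$, every ESD satisfies $0<|\nu|\le\max a/c_0$. The zeros of $g$ lie in the interior of $X$, so they are critical points of $g$.

Let $\nu=\sum_{i=1}^nm_i\delta_{x_i}$ with $m_i\ne0$, and put $H_i=D^2g(x_i)$. For $z=(\alpha,\beta)\in\R^n\times(\R^d)^n$ define
\begin{equation}\label{J}
\begin{aligned}
\phi_z(x)&=\sum_j\big(\alpha_jK(x,x_j)+\beta_j\cdot\nabla_yK(x,x_j)\big),\\
Jz&=\Big(\big(\phi_z(x_i)\big)_i,\ \big(\nabla\phi_z(x_i)+m_i^{-1}H_i\beta_i\big)_i\Big).
\end{aligned}
\end{equation}
At a solution of the equations $g(x_i)=0$, $\nabla g(x_i)=0$, the matrix $J$ is their derivative in the variables $\alpha_i=\delta m_i$, $\beta_i=m_i\,\delta x_i$. Its upper left block is $A=(K(x_i,x_j))_{i,j}$. If $K$ is symmetric, so is $J$.

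An ESD is \emph{regular} if $\{g=0\}=\supp\nu$ is finite, each $H_i$ is positive definite, and $J$ is invertible. For symmetric $K$, a regular ESD is \emph{stable} if $J$ is positive definite.

\begin{lemma}\label{growth}
Let $K$ be symmetric and let $\nu$ be a stable ESD. There are $c_1,\delta_0>0$ such that
\[
F(\nu)-F(\mu)\ge c_1\rho_F(\mu,\nu)^2\qquad\text{for all $\mu\in\Mp$ with }\rho_F(\mu,\nu)\le\delta_0.
\]
\end{lemma}

\begin{proofof}{Lemma \ref{growth}}
We have $F(\nu)-F(\mu)=V+\frac12\pr{K(\mu-\nu)}{\mu-\nu}$, where $V=\pr g\mu$. Fix a small $\eta>0$. Choose disjoint balls $U_i$ centred at $x_i$ on which $g\ge\frac{1-\eta}2H_i(x-x_i)\cdot(x-x_i)$. Put
\[
\alpha_i=\mu(U_i)-m_i,\qquad \beta_i=\int_{U_i}(x-x_i)\dd\mu .
\]
Both $z=(\alpha,\beta)$ and $V$ tend to $0$ as $\mu\to\nu$. Since $g$ is comparable to the squared distance from $\supp\nu$, we have $\rho_F(\mu,\nu)\le C(|z|+\sqrt V)$ and
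\[
\pr\phi{\mu-\nu}=\sum_i\big(\alpha_i\phi(x_i)+\beta_i\cdot\nabla\phi(x_i)\big)+O(V)\|\phi\|_{C^2}.
\]
Let $Q=\sum_im_i^{-1}H_i\beta_i\cdot\beta_i$. Applying the expansion in each variable of $K$ gives
\[
\pr{K(\mu-\nu)}{\mu-\nu}=z\cdot Jz-Q+O\big(V(|z|+V)\big).
\]
For $\mu$ close to $\nu$, the Cauchy--Schwarz inequality gives $V\ge\frac{1-2\eta}2Q$. We use this on the part $(1-\eta)V$ and absorb the error term in $\frac\eta2V$. The result is
\[
F(\nu)-F(\mu)\ge\tfrac\eta2V+\tfrac12z\cdot Jz-\tfrac{3\eta}2Q .
\]
For small $\eta$, the right-hand side dominates a positive multiple of $V+|z|^2$.
\end{proofof}

Analyticity will be used only through the next lemma. Put $\Delta_n(x_1,\dots,x_n)=\det(K(x_i,x_j))_{i,j\le n}$.

\begin{lemma}\label{rank}
Let $K$ be symmetric and analytic. If $\Delta_n\equiv0$, then the functions $K(\cdot,y)$, $y\in X$, span a space of dimension less than $n$.
\end{lemma}

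\begin{proofof}{Lemma \ref{rank}}
We may assume that $n$ is minimal, and $n\ge2$ by \eqref{K}. Let $x=(x_1,\dots,x_{n-1})$ range over a ball on which $\Delta_{n-1}\ne0$. Let $A$ be the corresponding matrix, and put
\[
k(y)=(K(x_i,y))_i,\qquad u(y)=A^{-1}k(y),\qquad S(y,y';x)=K(y,y')-k(y)\cdot u(y').
\]
Then $S(y,y;x)=\Delta_n/\Delta_{n-1}=0$. Write $\nabla_1$ for the gradient in the first argument. Direct differentiation gives
\[
\nabla_{x_i}S(y,y';x)=-u_i(y)\nabla_1S(x_i,y';x)-u_i(y')\nabla_1S(x_i,y;x).
\]
For $y'=y$ this yields $u_i(y)\nabla_1S(x_i,y;x)=0$. Since $u_i$ is analytic and $u_i(x_i)=1$, we get $\nabla_1S(x_i,y;x)=0$ for all $y$. The displayed formula now shows that $S$ does not depend on $x$. But $S(x_1,y';x)=0$, and $x_1$ ranges over an open set. Hence $S\equiv0$, which is the assertion.
\end{proofof}

\subsection{Counting Critical Points}

\begin{proposition}\label{crit}
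Let $\cK\subset C^\infty(X)$ be bounded. There is an open dense set $\cO(\cK)\subset C^\infty(X)$ with the following property. Each $a_*\in\cO(\cK)$ has a neighbourhood $\mathcal V$, integers $N\ge2$ and $L$, and a constant $c_2>0$ such that, for all $a\in\mathcal V$, $\kappa\in\cK$ and $\delta\in(0,1]$, the set
\[
\{x\in X:\ |\nabla(a-\kappa)(x)|\le c_2\delta^{N-1}\}
\]
is covered by $L$ balls of radius $\delta$. In particular, $a-\kappa$ has at most $L$ critical points.
\end{proposition}

Let $\cP_N$ be the space of polynomials of degree at most $N$ in $d$ variables. Let $j_x^Nw\in\cP_N$ be the Taylor polynomial of $w(x+\cdot)$ at $0$. For a polynomial $p$, let $I(p)$ be the ideal generated by its partial derivatives. Let $\mathfrak m$ be the ideal of polynomials vanishing at $0$, and put
\[
d_j(p)=\dim\R[x]/(I(p)+\mathfrak m^j),\qquad\Sigma_N=\{p\in\cP_N:\ d_N(p)\ge N\}.
\]
The number $d_N(p)$ is the codimension in $\cP_{N-1}$ of the image of the linear map
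\[
\cP_{N-1}^d\ni(q_1,\dots,q_d)\longmapsto j_0^{N-1}\Big(\sum_iq_i\partial_ip\Big).
\]
So it depends only on $j_0^Np$, and $\Sigma_N$ is an algebraic set. This set is invariant under $p\mapsto b\,p(\lambda\,\cdot)$ for $b,\lambda\ne0$.

We use the following facts on semialgebraic sets \cite{BCR}. Projections and closures of such sets are semialgebraic and have no larger dimension. The dimension of a set is at most that of its projection plus the largest dimension of a fibre. Each set is a finite union of smooth manifolds of at most its dimension. The first lemma is a form of Tougeron's theorem \cite{Tougeron}, and we include its proof.

\begin{lemma}\label{toug}
The codimension of $\Sigma_N$ in $\cP_N$ is unbounded as $N$ varies.
\end{lemma}

\begin{proofof}{Lemma \ref{toug}}
We have $0=d_0\le d_1\le\cdots$. If $d_j=d_{j+1}$, then $\mathfrak m^j\subset I(p)+\mathfrak m^{j+1}$. Multiplying repeatedly by $\mathfrak m$ shows that the sequence is constant from $j$ on. Hence $d_N<N$ implies $d_{N'}<N'$ for all $N'>N$. In other words, truncation maps $\Sigma_{N'}$ into $\Sigma_N$.

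Take $N'=N^d+1$. Given $p\in\cP_N$, put $\tilde p=p+\sum_ix_i^{N+1}$. Then $\partial_i\tilde p$ equals $(N+1)x_i^N$ plus terms of lower degree. So $\R[x]/I(\tilde p)$ is spanned by the $N^d$ monomials whose exponents are all less than $N$, and $\tilde p\notin\Sigma_{N'}$. Thus $\Sigma_{N'}$ meets each fibre of the truncation $\cP_{N'}\to\cP_N$ in a proper algebraic subset. It follows that $\codim\Sigma_{N'}\ge\codim\Sigma_N+1$.
\end{proofof}

The second lemma treats colliding critical points by Kergin interpolation. That device was used for a related purpose in \cite{GS,AL}.

\begin{lemma}\label{collide}
Let $w_n\to w$ in $C^N(X)$. Let the points $x_{n,1},\dots,x_{n,N}$ have mutual distances at least $\delta_n>0$, and let them all converge to $x_0$. If $\max_j|\nabla w_n(x_{n,j})|=o(\delta_n^{N-1})$, then $j^N_{x_0}w\in\Sigma_N$.
\end{lemma}

\begin{proofof}{Lemma \ref{collide}}
We work in a convex neighbourhood of $x_0=0$ in $X$. The Kergin interpolant \cite{Kergin,Micchelli} of $\phi\in C^{N-1}$ is
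\[
\Pi_n\phi(x)=\sum_{j=1}^{N}\int D^{j-1}\phi\Big(\sum_{l\le j}s_lx_{n,l}\Big)[x-x_{n,1},\dots,x-x_{n,j-1}]\dd s .
\]
The $j$-th integral is over the simplex $\{s_l\ge0,\ \sum_{l\le j}s_l=1\}$, with total mass $1/(j-1)!$. The polynomial $\Pi_n\phi\in\cP_{N-1}$ agrees with $\phi$ at the $N$ points. The formula shows that $\Pi_n\phi_n\to j_0^{N-1}\phi$ whenever $\phi_n\to\phi$ in $C^{N-1}$.

The polynomials
\[
\ell_{n,j}(x)=\prod_{l\ne j}\frac{(x-x_{n,l})\cdot(x_{n,j}-x_{n,l})}{|x_{n,j}-x_{n,l}|^2}
\]
satisfy $\ell_{n,j}(x_{n,l})=\delta_{jl}$ and have coefficients $O(\delta_n^{1-N})$. In particular, the subspace $I_n\subset\cP_{N-1}$ of polynomials vanishing at the $N$ points has codimension $N$. Along a subsequence, $I_n$ converges to a subspace $I$ of codimension $N$.

Given $q_1,\dots,q_d\in\cP_{N-1}$, put $\phi_n=\sum_iq_i\partial_iw_n$. The polynomial $\Pi_n\phi_n-\sum_j\phi_n(x_{n,j})\ell_{n,j}$ belongs to $I_n$ and converges to $j_0^{N-1}(\sum_iq_i\partial_iw)$. All these limits therefore lie in $I$, and $d_N(j_0^Nw)\ge N$.
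\end{proofof}

\begin{proofof}{Proposition \ref{crit}}
Replacing $\cK$ by its closure, we assume that it is compact. Put
\[
\cO_N=\{a:\ j^N_x(a-\kappa)\notin\Sigma_N\text{ for all }x\in X,\ \kappa\in\cK\},\qquad\cO(\cK)=\bigcup_{N\ge2}\cO_N .
\]
Each $\cO_N$ is open, since $\Sigma_N$ is closed and $X\times\cK$ is compact.

\step{Step 1: The covering property.} Let $a_*\in\cO_N$. We claim that there are $r,c_2>0$ and a neighbourhood $\mathcal V$ of $a_*$ with the following property. For $a\in\mathcal V$, $\kappa\in\cK$ and $\delta\in(0,1]$, no set of diameter at most $r$ contains $N$ points, at mutual distances at least $\delta$, where $|\nabla(a-\kappa)|\le c_2\delta^{N-1}$.

Otherwise there would be counterexamples with $r_n\to0$, $c_{2,n}\to0$ and $a_n\to a_*$. Along a subsequence, $\kappa_n\to\kappa\in\cK$ and the points converge to some $x_0$. Lemma \ref{collide} would give $j^N_{x_0}(a_*-\kappa)\in\Sigma_N$, a contradiction.

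Cover $X$ by $M$ sets of diameter at most $r$. A maximal $\delta$-separated subset of the set in the statement has at most $L=M(N-1)$ points. The balls of radius $\delta$ around them cover that set.

\step{Step 2: Elimination of the low derivatives.} Fix $k\ge1$. By Lemma \ref{toug}, choose $N$ with $\codim\Sigma_N>\dim\cP_k+d$. Let $\pi:\cP_N\to\mathcal W$ be the projection that deletes all terms of degree at most $k$. Let $Z$ be the closure of $\pi(\Sigma_N)$. Then
\[
\dim Z\le\dim\Sigma_N<\dim\mathcal W-d .
\]
Let $\cT$ be a finite dimensional space of trigonometric polynomials such that $j_x^N:\cT\to\cP_N$ is onto for every $x\in\mathbb T^d$. The map $(x,h)\mapsto\pi j_x^Nh$ is a submersion. So the preimage of $Z$ is a finite union of manifolds of dimension less than $\dim\cT$, and its projection to $\cT$ is a null set. Fix $h\in\cT$ outside this null set. By compactness of $\mathbb T^d$,
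\begin{equation}\label{h}
\inf_{x\in\R^d}\operatorname{dist}(\pi j_x^Nh,Z)>0 .
\end{equation}

\step{Step 3: Density.} Given $a_0\in C^\infty(X)$ and a large integer $\lambda$, put $a(x)=a_0(x)+\lambda^{-k}h(\lambda x)$. For $x\in X$ and $\kappa\in\cK$,
\[
\lambda^k(a-\kappa)(x+y/\lambda)=h(\lambda x+y)+\lambda^k(a_0-\kappa)(x+y/\lambda).
\]
The Taylor coefficients in $y$ of the last term, of orders $k+1,\dots,N$, are $O(1/\lambda)$ uniformly in $x$ and $\kappa$. By \eqref{h}, for large $\lambda$ the Taylor polynomial of the left-hand side is not in $\Sigma_N$. By scaling invariance, $a\in\cO_N$. Finally, $\|a-a_0\|_{C^{k-1}}=O(1/\lambda)$, and $k$ was arbitrary.
\end{proofof}

\section{Convergence Results}\label{S3}

\subsection{Concentration on Finitely Many Traits}

Let $\mathcal A_L\subset\Mp$ be the set of measures supported on at most $L$ points.

\begin{theorem}\label{T1}
Assume {\rm(A1)} and {\rm(A2)}. For every $a$ in an open dense subset of $\cU$, there are $L\in\mathbb N$ and $\gamma>0$ such that every solution of \eqref{eq} with $\supp\mu_0=X$ satisfies
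\[
\lim_{t\to\infty}\rho_F(\mu_t,\mathcal A_L)=0 .
\]
If \eqref{lower} holds, for instance if $\mu_0$ has a density bounded below, then $\rho_F(\mu_t,\mathcal A_L)=O(t^{-\gamma})$.
\end{theorem}

\begin{remark}
The numbers $L$ and $\gamma$ do not depend on the initial datum, but we have no useful explicit bounds for them. The theorem does not assert convergence. The positions and masses of the atoms may keep changing.
\end{remark}

\begin{proofof}{Theorem \ref{T1}}
Let $\cK_k$ be the closed convex hull of $\{c(t,\mu):t\ge0,\ |\mu|\le R_k\}$. The set
\[
\bigcup_{k\geq1}\{a\in\cU\cap\cO(\cK_k):\ \max a<k\}
\]
is open and dense in $\cU$. Let $a$ belong to its $k$-th member, and take $N,L,c_2$ from Proposition \ref{crit}. A shift of the time origin multiplies $\mu_0$ by a positive continuous function. We may therefore assume that $|\mu_t|\le R_k$ for all $t\geq 0$. Then $w_t\in a-\cK_k$.

Put $\eta_t=\max\{\max w_t,\ \log t/t\}$. By Lemma \ref{sup}, $\eta_t\to0$. By \eqref{w}, the set $\{w_t<-\eta_t\}$ has $\mu_t$-measure at most $|\mu_0|/t$.

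Since $w_t\le a$, for large $t$ the set $\{w_t\ge-\eta_t\}$ stays a fixed distance away from $\partial X$. On this set, the nonnegative function $\eta_t-w_t$ is at most $2\eta_t$. Its second derivatives are uniformly bounded, so Taylor's formula gives $|\nabla w_t|\le C\sqrt{\eta_t}$ there. By Proposition \ref{crit}, the set is covered by $L$ balls of radius $C\eta_t^{1/(2N-2)}$. Moving its mass to the centres and discarding the rest gives
\[
\rho_F(\mu_t,\mathcal A_L)\le C\eta_t^{1/(2N-2)}+|\mu_0|/t .
\]
Under \eqref{lower} we have $\eta_t=O(\log t/t)$, and we may take $\gamma=1/(2N)$.
\end{proofof}

\subsection{Finiteness of the Evolutionarily Stable Distributions}

\begin{theorem}\label{T2}
Let $K$ satisfy \eqref{K}. There is an open dense set $\cG\subset\cU$ such that, for $a\in\cG$, equation \eqref{LV} has only finitely many ESDs and all of them are regular. Under {\rm(S)}, the set $\cG$ can be chosen so that, at every ESD, all principal minors of $A$ are also nonzero.
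\end{theorem}

\begin{remark}
The first assertion does not need symmetry. Once the supports are known to be finite, we use Sard's theorem as Harsanyi \cite{Harsanyi} did for finite games.
\end{remark}

\begin{proofof}{Theorem \ref{T2}}
Let $\cG$ be the set of $a\in\cU$ all of whose ESDs are regular. Under (S), we include the condition on the minors in this definition.

\step{Step 1: Openness and finiteness.} Let $a\in\cG$ and $a_l\to a$, and let $\nu_l$ be an ESD for $a_l$. The masses are bounded, so along a subsequence $\nu_l$ converges to an ESD $\nu=\sum_im_i\delta_{x_i}$ for $a$. Then $g_l=K\nu_l-a_l$ converges to $g$ in $C^2$.

For large $l$, the zeros of $g_l\ge0$ lie in small balls around the $x_i$, on which $g_l$ is strictly convex. So each ball contains at most one zero. It contains at least one, because $\nu_l$ gives it positive mass. Hence $\nu_l=\sum_im_{l,i}\delta_{x_{l,i}}$ with $(m_l,x_l)\to(m,x)$. By continuity, $\nu_l$ satisfies the conditions defining $\cG$ for large $l$. This proves that $\cG$ is open.

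If $a_l=a$ for all $l$, the invertibility of $J$ forces $\nu_l=\nu$ for large $l$. The ESDs thus form a compact discrete set, which is finite.

\step{Step 2: Reduction to finite dimensions.} Let $a_0\in\cU$. Fix $R>\max a_0/c_0$ and put $\cK=\{K\nu:|\nu|\le R\}$. Choose $a_*\in\cO(\cK)$ as close to $a_0$ as we wish, and take $L$ from Proposition \ref{crit}. For every $a$ close to $a_*$ and every ESD for $a$, the function $g$ has between $1$ and $L$ zeros.

Let $\cT$ be a finite dimensional space of polynomials (trigonometric ones on the torus) whose $2$-jets can be prescribed freely at any $L$ distinct points. For $1\le n\le L$, let $\mathcal N_n$ be the set of triples $(m,x,P)$ with the following properties: $m\in\R^n$, the points $x_1,\dots,x_n$ are distinct and interior, $P\in\cT$, and
\[
g=\sum_jm_jK(\cdot,x_j)-a_*-P\quad\text{satisfies}\quad g(x_i)=0,\quad\nabla g(x_i)=0\qquad(1\le i\le n).
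\]
This is a smooth affine bundle over the space of pairs $(m,x)$, and $\dim\mathcal N_n=\dim\cT$.

\step{Step 3: Sard's theorem.} The subset of $\mathcal N_n$ where some $m_i$ vanishes is null. So is the subset where some $\det H_i$ vanishes, because $H_i$ can be prescribed freely in each fibre. The smooth projection $\mathcal N_n\to\cT$ maps null sets to null sets, and its critical values form a null set. A point with all $m_i\neq0$ is critical exactly when $J$ is singular. Hence, for almost every $P$ and all $n\leq L$, every point of $\mathcal N_n$ above $P$ has $m_i\ne0$, $\det H_i\ne0$ and $\det J\ne0$.

Take such a $P$, and take it small. Any ESD for $a_*+P$, together with the full zero set of its function $g$, defines a point above $P$ with $m_i\ge0$ and $H_i\ge0$. This ESD is therefore regular.

\step{Step 4: The minors.} Suppose that $K$ is symmetric and positive semidefinite. Then so is the matrix $J_0$ obtained from $J$ by deleting the terms $H_i$, since $z\cdot J_0z$ is a limit of values $\pr{K\sigma}\sigma$ with $\sigma$ a signed measure. If $A\alpha=0$, it follows that $J(\alpha,0)=J_0(\alpha,0)=0$, so $\alpha=0$. Thus $A$ is positive definite at a regular ESD.

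Suppose that $K$ is symmetric and analytic. If $\Delta_n\equiv0$, Lemma \ref{rank} gives, for every $x$, a vector $\alpha\ne0$ with $\phi_{(\alpha,0)}\equiv0$. Then $J$ is singular, so there is no regular ESD with $n$ atoms. If $\Delta_n\not\equiv0$, the same lemma shows that $\Delta_j\not\equiv0$ for all $j\le n$. By analyticity, the principal minors of $A$ vanish only on a null subset of $\mathcal N_n$. We discard its image in Step 3 as well. In all cases $a_*+P\in\cG$, so $\cG$ is dense.
\end{proofof}

\subsection{Convergence for Symmetric Kernels}

Let $C_{>0}$ be the set of strictly positive continuous densities on $X$, with the uniform topology.

\begin{theorem}\label{T3}
Assume \eqref{K} and {\rm(S)}, and let $a\in\cG$.
\begin{enumerate}
\item Every solution of \eqref{LV} with $\supp\mu_0=X$ converges in $\rho_F$ to one of the finitely many ESDs. In particular, its limit is a finite sum of Dirac masses.
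\item The limit is stable for all initial densities in an open dense subset of $C_{>0}$.
\item If $K$ is positive semidefinite, there is exactly one ESD, and it is stable.
\end{enumerate}
\end{theorem}

\begin{remark}
Monotonicity of $F$ only shows that limit points are steady states. These form large continua, because $a(x)\delta_x/K(x,x)$ is a steady state whenever $a(x)>0$. We study the time averages first. Their usefulness for replicator equations of finite games is known from \cite{HSV}. For positive definite kernels, global convergence is due to \cite{JR}.
\end{remark}

The second assertion rests on the following result, which we prove after the theorem.

\begin{proposition}\label{saddle}
Let $K$ be symmetric. Let $\nu$ be a regular ESD that is not stable, with $A$ invertible. There is $\delta>0$ such that, for every $T\geq0$, the closed set
\[
S_T=\{f_0\in C_{>0}:\ \rho_F(\mu_t,\nu)\le\delta\text{ for all }t\ge T\}
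\]
has empty interior. Here $\mu_t$ is the solution with initial density $f_0$.
\end{proposition}

\begin{proofof}{Theorem \ref{T3}}
\step{Step 1: Time averages accumulate at ESDs.} This step uses only the symmetry of $K$. Put $\bar\mu_t=t^{-1}\int_0^t\mu_s\dd s$, so that $w_t=a-K\bar\mu_t$. By \eqref{F}, $F(\mu_t)$ increases to a finite limit $F_\infty$. The identity
\[
\pr a{\mu_s}=2F(\mu_s)-|\mu_s|'
\]
and the bound on the mass give, after an integration by parts in the second case,
\begin{equation}\label{av}
\pr a{\bar\mu_t}\to2F_\infty,\qquad\frac2{t^2}\int_0^ts\pr a{\mu_s}\dd s\to2F_\infty .
\end{equation}
Since $ue^u\ge-1$ for all real $u$, formula \eqref{w} gives $\pr{sw_s}{\mu_s}\ge-|\mu_0|$. By symmetry,
\[
\frac{\mathrm d}{\mathrm ds}\pr{K(s\bar\mu_s)}{s\bar\mu_s}=2\pr{sa-sw_s}{\mu_s}\le2s\pr a{\mu_s}+2|\mu_0| .
\]
Integrating and using \eqref{av}, we obtain $\limsup\pr{K\bar\mu_t}{\bar\mu_t}\le2F_\infty$.

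Let $\nu$ be a limit point of $\bar\mu_t$. We have shown that $\pr{K\nu-a}\nu\le0$. Lemma \ref{sup} gives $K\nu-a\ge0$. Hence $\nu$ is an ESD, and $F(\nu)=\frac12\pr a\nu=F_\infty$.

\step{Step 2: Convergence.} The limit set of $\bar\mu_t$ is connected, and there are finitely many ESDs. So $\bar\mu_t\to\nu=\sum_im_i\delta_{x_i}$, and $w_t\to-g$ uniformly. By \eqref{w}, every limit point of $\mu_t$ is supported in $\{g=0\}=\{x_1,\dots,x_n\}$.

The derivative in \eqref{F} is integrable and uniformly continuous in $t$, so it tends to $0$. Every limit point of $\mu_t$ is therefore a steady state. The masses of a steady state with support $\{x_i:i\in I\}$ solve a linear system whose matrix is the invertible matrix $A_{II}$. So there are finitely many limit points. The limit set is connected, and hence $\mu_t$ converges. Its limit equals the limit $\nu$ of its averages.

\step{Step 3: Stability of the limit.} The densities whose solutions converge to a given ESD that is not stable lie in $\bigcup_{T\in\mathbb N}S_T$. By Proposition \ref{saddle} and Baire's theorem, the densities with a stable limit are dense in $C_{>0}$.

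To prove openness, let $\mu_t\to\nu$ with $\nu$ stable. Choose $\eps<\delta_0$ such that no other ESD lies within distance $\eps$ of $\nu$. At some time $T$ we have
\[
\rho_F(\mu_T,\nu)<\eps,\qquad F(\nu)-F(\mu_T)<c_1\eps^2 .
\]
The same inequalities hold for all solutions with nearby initial data. By Lemma \ref{growth} and the monotonicity of $F$, these solutions cannot reach distance $\eps$ from $\nu$ after time $T$. They therefore converge to $\nu$.

Finally, let $K$ be positive semidefinite. Then $F$ is concave and the ESDs are its maximisers. They form a nonempty, convex and finite set, which is a single point. The matrix $J$ is positive semidefinite and invertible, so this ESD is stable.
\end{proofof}

\begin{proofof}{Proposition \ref{saddle}}
We write $\|\cdot\|$ for the $C^2$ norm. The constants $C$, and those implicit in $O(\cdot)$, depend only on $a$, $K$ and $\nu$. The small number $\delta$ will be fixed in terms of these data. Suppose that $f_0$ is an interior point of $S_T$. All estimates hold for $t\ge T_1$, where $T_1\geq1/\delta$ is large and depends on $\delta$, $T$ and $f_0$.

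\step{Step 1: Laplace's method.} Let $\tilde f_0=f_0e^{D_0}\in S_T$ with $\|D_0\|\le1$. Denote the two solutions by $\mu_t=f_t\dd x$ and $\tilde\mu_t=\tilde f_t\dd x$. The function $D_t=\log(\tilde f_t/f_t)$ satisfies
\begin{equation}\label{D}
D_t'=-K(\tilde\mu_t-\mu_t)=-K\big((e^{D_t}-1)\mu_t\big).
\end{equation}
Fix small disjoint closed balls $U_i$ centred at $x_i$ on which $D^2g\ge H_i/2$. For $\theta\in[0,1]$,
\[
f_te^{\theta D_t}=f_0e^{\theta D_0}e^{-tg_t^\theta},
\]
where $g_t^\theta$ is a convex combination of $-w_t$ and $-\tilde w_t$. By the definition of $S_T$, we have $\|g_t^\theta-g\|_{C^3}\le C\delta$. So, for small $\delta$, the function $g^\theta_t$ is uniformly convex on $U_i$ and has its minimum there at a point $y_i=x_i+O(\delta)$. It is bounded below by a positive constant outside the concentric balls of half the radius.

Let $p_i^\theta$ be the probability measure on $U_i$ with density proportional to $f_te^{\theta D_t}$. The prefactors $f_0e^{\theta D_0}$ are equicontinuous and uniformly positive. Substitute $x=y_i+\xi/\sqrt t$. By dominated convergence, each moment of $\xi$ differs by $o(1)$ from that of the centred Gaussian with covariance $(D^2g_t^\theta(y_i))^{-1}=H_i^{-1}+O(\delta)$. This is uniform in $\theta$ and $D_0$. Taylor's formula then gives, for $\phi,\psi\in C^2$,
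\begin{equation}\label{lap}
\begin{aligned}
\pr\phi{p_i^\theta}&=\phi(x_i)+O(\delta)\|\phi\|,\\
t\Cov_{p_i^\theta}(\phi,\psi)&=\nabla\phi(x_i)\cdot H_i^{-1}\nabla\psi(x_i)+O(\delta)\|\phi\|\|\psi\| .
\end{aligned}
\end{equation}
The masses $M_i=\mu_t(U_i)$ and $\tilde M_i=\tilde\mu_t(U_i)$ are $m_i+O(\delta)$. The mass outside the balls is exponentially small in $t$.

\step{Step 2: Equations for the difference.} Define
\[
\alpha_i=m_i\log\frac{\tilde M_i}{M_i},\qquad\beta_i=\frac{m_i}tH_i^{-1}\nabla D_t(x_i),\qquad r=\frac{\|D_t\|}t,\qquad u=|\alpha|+r .
\]
Then $|\beta|\le Cr$ and $\tilde M_i-M_i=(1+O(\delta))\alpha_i$. The quantities $\alpha$, $\beta$ and $r$ are bounded on $[T_1,\infty)$. We shall contradict this by choosing $D_0$ suitably.

Since $\partial_\theta\pr\phi{p_i^\theta}=\Cov_{p_i^\theta}(\phi,D_t)$, formula \eqref{lap} gives
\begin{equation}\label{pp}
m_i\pr\phi{p_i^1-p_i^0}=\beta_i\cdot\nabla\phi(x_i)+O(\delta r)\|\phi\| .
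\end{equation}
On $U_i$ we have $\tilde\mu_t-\mu_t=(\tilde M_i-M_i)p_i^1+M_i(p_i^1-p_i^0)$. Outside the balls we use $|\tilde f_t-f_t|\le tr\max\{f_t,\tilde f_t\}$ and the exponential bound. Thus
\[
\pr\phi{\tilde\mu_t-\mu_t}=\sum_i\big(\alpha_i\phi(x_i)+\beta_i\cdot\nabla\phi(x_i)\big)+O(\delta u)\|\phi\| .
\]
Apply this to $K(x,\cdot)$ and its derivatives in $x$. With $z=(\alpha,\beta)$, we find that $D_t'=-\phi_z+O(\delta u)$ in $C^2$.

Next, $(\log M_i)'=\pr{a-K\mu_t}{p_i^0}$, and similarly for $\tilde M_i$. Therefore
\[
\alpha_i'=m_i\pr{D_t'}{p_i^1}+m_i\pr{a-K\mu_t}{p_i^1-p_i^0}.
\]
The last term is $O(\delta r)$, by \eqref{pp} and because $\nabla(a-K\mu_t)(x_i)=O(\delta)$. Write
\[
J=\begin{pmatrix}A&B\\B^{\top}&E\end{pmatrix},\qquad\Gamma=\operatorname{diag}(m_i),\qquad\Lambda=\operatorname{diag}(m_iH_i^{-1}).
\]
Differentiating also $\beta$ and $r$, we arrive at
\begin{equation}\label{sys}
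\begin{aligned}
\alpha'&=-\Gamma(A\alpha+B\beta)+O(\delta u),\\
t\beta'&=-\Lambda(B^\top\alpha+E\beta)+O(\delta u),\\
tr'&\le-r+C(|\alpha|+|\beta|)+C\delta u .
\end{aligned}
\end{equation}
Derivatives of norms are understood in the one-sided sense. From now on we use the norms $|\alpha|^2=\alpha\cdot\Gamma^{-1}\alpha$ and $|\beta|^2=\beta\cdot\Lambda^{-1}\beta$.

\step{Step 3: Prescribing the difference at time $T_1$.} Let $(\alpha,\beta)$ be given. Take fixed smooth cutoffs $\chi_i$ with disjoint supports, equal to $1$ on $U_i$. At $t=T_1$ put
\[
D_{T_1}=\sum_i\chi_i\Big(\frac{\alpha_i}{m_i}+\ell_i-\log\pr{e^{\ell_i}}{p_i^0}\Big),\qquad\ell_i(x)=\frac{T_1}{m_i}H_i\beta_i\cdot(x-x_i).
\]
This produces exactly the values $(\alpha,\beta)$ at time $T_1$, with
\begin{equation}\label{init}
r\le C(|\beta|+|\alpha|/T_1).
\end{equation}
Equation \eqref{D} is an ordinary differential equation in $C^2(X)$, smooth in $D$, with the solution $D\equiv0$. If $(\alpha,\beta)$ is small enough, we can solve it backwards on $[0,T_1]$, and $\|D_0\|$ is as small as we wish. In particular $f_0e^{D_0}\in S_T$, since $f_0$ is an interior point.

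\step{Step 4: The case where $A$ has a negative eigenvalue.} The matrix $-\Gamma A$ is self-adjoint in our norm. Write $\alpha=\alpha_++\alpha_-$ according to its positive and nonpositive spectrum. Let $\lambda$ be its least positive eigenvalue. In the cone
\[
|\alpha_-|\le|\alpha_+|,\qquad r\le\eta|\alpha_+|,
\]
with $\eta\leq1$, system \eqref{sys} gives
\[
|\alpha_+|'\ge\big(\lambda-C(\eta+\delta)\big)|\alpha_+|,\qquad|\alpha_-|'\le C(\eta+\delta)|\alpha_+|,\qquad r'\le C|\alpha_+|/t .
\]
Choose $\eta$ and $\delta$ with $C(\eta+\delta)\le\lambda/4$, and then take $T_1$ large. The cone is forward invariant, and $|\alpha_+|'\ge\frac34\lambda|\alpha_+|$ in it. By \eqref{init}, small data with $\beta=0$ and $\alpha=\alpha_+\ne0$ lie in its interior. Then $\alpha$ is unbounded, a contradiction.

\step{Step 5: The case where $A$ is positive definite.} The Schur complement $\hat E=E-B^\top A^{-1}B$ is invertible and not positive definite. Write $\beta=\beta_++\beta_-$ according to the positive and negative spectrum of the self-adjoint matrix $-\Lambda\hat E$. Let $\lambda$ be its least positive eigenvalue. Put $\omega=\alpha+A^{-1}B\beta$. Since $1/t\le\delta$, system \eqref{sys} gives
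\[
\omega'=-\Gamma A\omega+O(\delta u),\qquad t\beta'=-\Lambda(\hat E\beta+B^\top\omega)+O(\delta u).
\]
For $\eta\le1\le R$, consider the cone
\[
|\beta_-|\le|\beta_+|,\qquad|\omega|\le\eta|\beta_+|,\qquad r\le R|\beta_+| .
\]
In it we have $u\le CR|\beta_+|$. If $\sigma>0$ is the least eigenvalue of $\Gamma A$, then
\begin{align*}
t|\beta_+|'&\ge\big(\lambda-C(\eta+\delta R)\big)|\beta_+|,&t|\beta_-|'&\le C(\eta+\delta R)|\beta_+|,\\
|\omega|'&\le-\sigma|\omega|+C\delta R|\beta_+|,&tr'&\le-r+C(1+\delta R)|\beta_+| .
\end{align*}
Choose first $R$ large, then $\eta$ small, and then $\delta$ small, so that
\[
C(1+\delta R)<R,\qquad C(\eta+\delta R)\le\lambda/4,\qquad C\delta R<\sigma\eta .
\]
Then $t|\beta_+|'\ge\frac34\lambda|\beta_+|$ in the cone. On the first face, $|\beta_-|$ grows more slowly than $|\beta_+|$. On the second and third faces, $|\omega|$ and $r$ respectively decrease. So the cone is forward invariant. By \eqref{init}, small data with $\omega=0$ and $\beta=\beta_+\ne0$ lie in its interior when $R$ is large. Then $|\beta_+|$ grows at least like $t^{3\lambda/4}$, again a contradiction.
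\end{proofof}

\subsection{Uniform-in-Time Convergence of the Scheme}

\begin{theorem}\label{T4}
Let $K$ be symmetric, and let $\mu_t$ be a solution of \eqref{LV} that converges to a stable ESD. Then the scheme \eqref{scheme} satisfies
\[
\sup_{k\ge0}\rho_F(\mu^k,\mu_{k\Delta t})\to0\qquad\text{as}\quad\Delta t+\rho_F(\mu^0,\mu_0)\to0 .
\]
Under {\rm(S)} and for $a\in\cG$, this holds for an open dense set of initial densities in $C_{>0}$. If moreover $K$ is positive semidefinite, it holds for every $\mu_0$ with full support.
\end{theorem}

\begin{remark}
No relation between $\Delta t$ and the number of particles is required, and the particles may be placed arbitrarily. We do not obtain a rate that is uniform in time.
\end{remark}

\begin{proofof}{Theorem \ref{T4}}
Let $\nu$ be the limit, and let $0<\eps<\delta_0/2$. Choose $T$ such that $\rho_F(\mu_t,\nu)<\eps/2$ and $F(\nu)-F(\mu_t)<c_1\eps^2/2$ for $t\ge T$. Let $k_0=\lceil T/\Delta t\rceil$. By \eqref{finite}, for a fine enough discretisation the error is less than $\eps$ up to step $k_0$, and
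\[
\rho_F(\mu^{k_0},\nu)<\eps,\qquad F(\nu)-F(\mu^{k_0})<c_1\eps^2 .
\]
We may also assume that $\rho_F(\mu^{k+1},\mu^k)\le C\Delta t<\eps$ for all $k$.

Suppose that $k\ge k_0$ and $\rho_F(\mu^k,\nu)<\eps$. Then $\rho_F(\mu^{k+1},\nu)<\delta_0$. Lemmas \ref{growth} and \ref{disc} give
\[
c_1\rho_F(\mu^{k+1},\nu)^2\le F(\nu)-F(\mu^{k+1})<c_1\eps^2 .
\]
By induction, the error is less than $2\eps$ for all $k$. The remaining assertions follow from Theorem \ref{T3}.
\end{proofof}

\section{Examples}\label{S4}

\subsection{Example 1 (symmetric competition without convergence)}

Cycles among three species are familiar for nonsymmetric competition \cite{ML}. We show that in a continuous trait space they also occur for symmetric competition. Let $X=\mathbb T^1$ and $a\equiv1$. For $0<\eps\leq1/4$ put
\begin{equation}\label{cex}
\begin{gathered}
K(x,y)=1+q(x)W(x-y)+q(y)W(y-x),\\
q(x)=1-\cos3x,\qquad W(\theta)=1-\eps\cos(\theta-\vartheta),\qquad\vartheta=\tfrac{5\pi}{12}.
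\end{gathered}
\end{equation}
This kernel is a symmetric trigonometric polynomial with $1\le K\le9$. The zeros of $q$ are $x_j=2\pi j/3$, $j=0,1,2$.

\begin{theorem}\label{T5}
Let $f_0\in C_{>0}$ not take the same value at all three points $x_j$; for example, let $f_0=2+\cos x$. For all small enough $\eps>0$, each of $\delta_{x_0},\delta_{x_1},\delta_{x_2}$ is a limit point, as $t\to\infty$, of the solution of \eqref{LV}, \eqref{cex} with initial density $f_0$. Moreover, every particle approximation as in Lemma {\rm\ref{disc}} satisfies
\[
\limsup_{k\to\infty}\rho_F(\mu^k,\mu_{k\Delta t})\ge1 .
\]
\end{theorem}

\begin{remark}
The three traits are exactly neutral with respect to one another. The peaks of the solution have variances of order $1/t$, and these create fitness differences of order $1/t$. The differences are not integrable in time, and they act cyclically. That the shapes of the peaks can decide their weights was observed for rank-one competition in \cite{LP}. A fixed finite set of particles cannot resolve ever narrower peaks.
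\end{remark}

\begin{proofof}{Theorem \ref{T5}}
We identify $\R^2$ with $\mathbb C$ and write $Y\cdot Y'=\operatorname{Re}(\bar YY')$.

\step{Step 1: A planar equation.} The mass $\varrho=|\mu_t|$ and the probability measure $p=\mu_t/\varrho$ satisfy $\varrho'=\varrho(1-\varrho\pr{Kp}p)$. So $\varrho$ stays between positive constants, and we may use $\tau=\int_0^t\varrho$ as time. Then $p_\tau$ has density proportional to $f_0\exp(-\int_0^\tau Kp_\sigma\dd\sigma)$. Also,
\[
Kp(x)=1+\pr qp+q(x)\int W(x-y)\dd p(y)-\eps\,e^{ix}\cdot\big(e^{-i\vartheta}\pr{qe^{iy}}p\big).
\]
The map $Y\mapsto(Y\cdot e^{ix_j})_j$ is onto the plane of triples with zero sum. Hence we can write $f_0=h(x)\exp(Y_0\cdot e^{ix})$, where $h(x_0)=h(x_1)=h(x_2)$ and $Y_0\ne0$. It follows that
\begin{equation}\label{Y}
p_\tau\ \propto\ h(x)\exp\big(-\tau q(x)b_\tau(x)+Y_\tau\cdot e^{ix}\big)\dd x,\qquad\frac{\mathrm dY}{\mathrm d\tau}=\eps e^{-i\vartheta}\pr{qe^{ix}}{p_\tau},
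\end{equation}
with $|b_\tau-1|\le\eps$. Define
\[
V(Y)=\log\sum_je^{Y\cdot e^{ix_j}},\qquad r_j(Y)=e^{Y\cdot e^{ix_j}-V(Y)},\qquad\text{so that}\qquad\nabla V=\sum_jr_je^{ix_j}.
\]
The function $V$ is convex. It satisfies $|Y|/2\le V(Y)\le|Y|+\log3$, and $V(Y)>V(0)=\log3$ for $Y\ne0$. Fix $v$ with $\log3<v<V(Y_0)$. On $\{V\ge v\}$, convexity gives
\[
|\nabla V|\ge\frac{V-\log3}{|Y|}\ge\sigma_1:=\frac{v-\log3}{2v}.
\]
Put $\eta=\frac12\min\{\sigma_1\cos\vartheta,\ \sin(\pi/24)\}$.

\step{Step 2: Laplace's method.} Let $I_j$ be the arc of length $2\pi/3$ centred at $x_j$. On $I_j$ substitute $x=x_j+\xi/\sqrt\tau$. Then $\tau q\to9\xi^2/2$ as $\tau\to\infty$, and $\tau qb_\tau\ge\xi^2$. If $|Y|\le\tau^{1/4}$, then $|Y\cdot(e^{ix}-e^{ix_j})|\le|\xi|\tau^{-1/4}$. By dominated convergence, as $\tau\to\infty$ and $\eps\to0$,
\[
\sqrt\tau\,e^{-Y\cdot e^{ix_j}}\int_{I_j}h\,e^{-\tau qb_\tau+Y\cdot e^{ix}}\big(1,\ 2\tau q,\ 2\tau qe^{ix}\big)\dd x\ \longrightarrow\ \frac{\sqrt{2\pi}}3\,h(x_j)\,\big(1,1,e^{ix_j}\big),
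\]
uniformly in such $Y$ and in $b_\tau$. So there are $T>(|Y_0|+1)^4$ and $\eps_0>0$ with the following property. If $\tau\ge T$, $\eps\le\eps_0$ and $|Y_\tau|\le\tau^{1/4}$, then
\begin{equation}\label{L2}
p_\tau(I_j)\le2r_j(Y_\tau),\qquad\pr q{p_\tau}\le\frac1\tau,\qquad\big|2\tau\pr{qe^{ix}}{p_\tau}-\nabla V(Y_\tau)\big|\le\eta .
\end{equation}
We always have $|\mathrm dY/\mathrm d\tau|\le2\eps$. Take $\eps$ so small that $|Y_T-Y_0|\le1$ and $V(Y_T)>v$. While \eqref{L2} holds, $|\mathrm dY/\mathrm d\tau|\le\eps/\tau\le(\tau^{1/4})'$. Hence $|Y_\tau|<\tau^{1/4}$ persists, and \eqref{L2} holds for all $\tau\ge T$. In the time $s=\log\tau$ we obtain
\begin{equation}\label{planar}
\frac{\mathrm dY}{\mathrm ds}=\frac\eps2e^{-i\vartheta}\big(\nabla V(Y)+\zeta(s)\big),\qquad|\zeta|\le\eta .
\end{equation}

\step{Step 3: The spiral.} On $\{V\ge v\}$, equation \eqref{planar} gives
\[
\frac{\mathrm dV}{\mathrm ds}\ge\frac\eps2|\nabla V|\big(|\nabla V|\cos\vartheta-\eta\big)\ge\frac\eps4\sigma_1^2\cos\vartheta>0 .
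\]
Therefore $|Y|\to\infty$. Equation \eqref{planar} also gives $|Y|=O(s)$. A continuous argument $\psi$ of $Y$ satisfies
\[
\frac{\mathrm d\psi}{\mathrm ds}\le\frac\eps{2|Y|}\Big(\sum_jr_j\sin(x_j-\psi-\vartheta)+\eta\Big).
\]
If $x_j$ is at distance more than $3\pi/8$ from $\psi$ on the circle, then $r_j\le\exp(-|Y|(\frac12-\cos\frac{3\pi}8))$, which tends to $0$. For the other indices, $x_j-\psi-\vartheta$ lies in $[-19\pi/24,-\pi/24]$ modulo $2\pi$, so the sine is at most $-\sin(\pi/24)$. Hence $\mathrm d\psi/\mathrm ds\le-\sigma_2/s$ for some $\sigma_2>0$ and all large $s$. It follows that $\psi\to-\infty$.

For each $j$ there are thus arbitrarily large times at which $\psi=x_j$ modulo $2\pi$. Along these times $r_l\to0$ for $l\ne j$, and \eqref{L2} gives $p_\tau\to\delta_{x_j}$. Since $1\le\pr{Kp}p\le1+4\pr qp\to1$, we also have $\varrho\to1$. So $\delta_{x_j}$ is a limit point of $\mu_t$.

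\step{Step 4: The particles.} Each $\delta_{x_j}$ is a steady state. By continuous dependence, it is also a limit point of the sequence $\mu_{k\Delta t}$. The sequence $\mu^k$ converges, by Lemma \ref{disc}. Since $\rho_F(\delta_{x_0},\delta_{x_1})=2$, its limit is at distance at least $1$ from $\delta_{x_0}$ or from $\delta_{x_1}$.
\end{proofof}

\subsection{Example 2 (rings of coexisting traits)}

Let $a=A_0-|x|^2$ and $K(x,y)=1/(1+|x-y|^2)$, on a box whose interior contains the ball $\{a\ge0\}$. For $d=1$ this is the test problem of \cite[Section 4.2]{CGU}. The kernel is a mixture of Gaussians, so $F$ is strictly concave and its maximiser $\nu$ is the only ESD. Step 1 of the proof of Theorem \ref{T3} shows that $F(\mu_t)\to F(\nu)$ for every solution with full support. Hence $\mu_t\to\nu$, in agreement with \cite{JR}.

Every ESD is supported in the ball, and the ESD inequality is automatic outside it. By uniqueness, $\nu$ is rotation invariant. If $d\ge2$ and $\nu$ were finitely supported, it would equal $A_0\delta_0$. Then $g=|x|^2-A_0|x|^2/(1+|x|^2)$, which takes negative values when $A_0>1$. So for $d\ge2$ and $A_0>1$ a continuum of traits survives, and Theorem \ref{T1} cannot hold for every $a$. By Theorem \ref{T3}, arbitrarily small smooth changes of $a$ reduce this continuum to finitely many species.

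\subsection{Example 3 (kernels of finite smoothness)}

On $\mathbb T^d$, let $K$ be the kernel of $(1-\Delta)^{-s}$ for an integer $s$ with $2s>d+r$. It is positive, symmetric and of class $C^r$. For every $a$ in a $C^\infty$ neighbourhood of $1$, the function $(1-\Delta)^sa$ is a positive density and a steady state of \eqref{LV}. Continuous coexistence is thus robust for this kernel. Consequently, $C^\infty$ cannot be replaced by any finite order of smoothness of the competition term in Theorems \ref{T1} and \ref{T2}.

\subsection{Example 4 (selection-mutation)}

Our dynamical results do not cover the transport and mutation terms of the general model in \cite{CGU}. Theorem \ref{T2} does apply to equilibria with rare mutations, a regime studied in \cite{CCDR}. Let $\eta(y)$ be nonnegative measures of uniformly bounded mass. Suppose that $\mu^\eps$ has full support and solves
\[
(K\mu^\eps-a)\mu^\eps=\eps\int_X\eta(y)\dd\mu^\eps(y).
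\]
Then $K\mu^\eps-a\ge0$ on $X$ and $\pr{K\mu^\eps-a}{\mu^\eps}\le C\eps|\mu^\eps|$. So the masses are bounded, and every limit point as $\eps\to0$ is an ESD. For any kernel satisfying \eqref{K} and any $a\in\cG$, these equilibria can therefore accumulate only at finitely many measures, each a finite sum of Dirac masses.

\end{document}
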